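# Strong Consistency of Penalized Maximum Likelihood Deinterleaving: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of independent Markov processes over disjoint alphabets from a single sample of their interleaving by a Markov switch. Seroussi, Szpankowski and Weinberger proved that a penalized maximum-likelihood rule eventually selects an alphabet partition compatible with the source, and that it selects the canonical partition if the source is domination-free. We give a self-contained proof in three lemmas. It allows zero transition probabilities and arbitrary initial states, needs no bound on the Markov orders, and works for every penalization constant $\beta>1$, where the original argument takes $\beta>3$. We also make explicit a proviso on periodic components, which the original covers by a blanket ergodicity assumption, and we show by example that the theorem fails without it.

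## I. Introduction

A system log or a radar receiver often records several sources on one channel, with no indication of which source produced which symbol. When the sources use disjoint alphabets, separating them amounts to finding a partition of the observed alphabet.

Let $\Pi$ be a partition of a finite alphabet $\mathcal A$ into *subalphabets*. Each $A\in\Pi$ carries a Markov *component* $P_A$, and a Markov *switch* $P_{\rm w}$ takes values in $\Pi$. These processes are independent. At each step the switch names a subalphabet, whose component emits one symbol while the others wait. The output is an *interleaved Markov process* (IMP). The observer knows neither $\Pi$ nor the Markov orders, and several partitions may describe the same IMP.

The problem was studied for processes of order one by Batu, Guha and Kannan [2]. Seroussi, Szpankowski and Weinberger treated arbitrary orders by penalized maximum likelihood (ML), first for memoryless switches [3] and then in general [1]. Variants for renewal and hidden Markov components appear in [4], [5]. Our subject is the consistency theorem [1, Theorem 4], of which we know no other proof.

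The proof in [1] rests on eleven lemmas. Nine of them classify the representations of an IMP. The tenth separates incompatible models from the source in the parameter space of a common finite-state refinement. The eleventh compares compatible models through two auxiliary "semi-ML" distributions. A type-counting argument adapted from [6] then excludes large models, and the orders are obtained from the Csiszár–Shields theorem [7].

In this paper, two lemmas replace the classification. A deletion argument identifies the components with memory, and an equivalence relation on symbols identifies the memoryless ones. A third lemma compares every model with the true likelihood. The theorem then follows by counting parameters. Beyond elementary facts on finite Markov chains, we use three textbook results [12], [13]:

- Birkhoff's ergodic theorem.
- A nonnegative supermartingale is almost surely bounded.
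- The law of the iterated logarithm: the number of successes in $N$ independent trials of probability $p$ is almost surely $Np+O(\sqrt{N\log\log N})$.

Several ideas are borrowed. Lemma 1 slightly extends [1, Corollary 2], and its first step, holding one component idle while the others run, comes from [1, Lemmas 2 and 3]. Lemma 2 recasts [1, Lemma 1] through a weighted form of the syntactic congruence of automata theory. The parameter count for a merger is also from [1]. The estimates in Lemma 3 are standard tools of order estimation: comparison with a code or mixture [9]–[11], the ergodic argument against underfitting (see [7]), and Finesso's use of the iterated logarithm [8]. Our contribution is the shorter structural argument and the reduction of the whole theorem to these estimates.

Section II fixes notation. Section III states the uniqueness result, which is proved in Appendix A. Section IV states the main theorem, which is proved in Appendix B. Section V gives the example concerning periodic components and is not used in the proof.

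## II. Preliminaries

### A. Definitions

Logarithms are to base 2. Markov processes are time-homogeneous and of finite order, and every letter has positive stationary probability. The *states* of a process of order $k$ are its $k$-tuples of positive stationary probability. As in [1], the processes that generate an IMP are *ergodic*, that is, irreducible and aperiodic [12], and their initial states are arbitrary.

A partition $\Pi$ splits a string $u$ into *streams* $u[j]$, $j\in\Pi\cup\{{\rm w}\}$. Here $u[A]$ is the subsequence of symbols lying in $A$, and $u[{\rm w}]$ is the sequence of subalphabets visited by $u$. Stream $j$ has an alphabet of size $\alpha_j$, where $\alpha_A=|A|$ and $\alpha_{\rm w}=|\Pi|$.

A *model* $M=(\Pi,\mathbf k)$ assigns an order $k_j\ge0$ to each stream, with $k_j=0$ if $\alpha_j=1$. A *parameter* $\theta$ of $M$ assigns a distribution $\theta_j(\cdot|s)$ to each $k_j$-tuple, or *context*, $s$ of each stream $j$. We write $\theta_j(\cdot|u)$ when the context is read from the end of $u[j]$. The interleaving rule is
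$$q_\theta(a|u)=\theta_{\rm w}(A|u)\,\theta_A(a|u),\qquad a\in A\in\Pi. \tag{1}$$
The number of free parameters is
$$\kappa(M)=\sum_j(\alpha_j-1)\alpha_j^{k_j}. \tag{2}$$
The sum $\sum_M2^{-\kappa(M)}$ is finite, being a finite sum of products of convergent series. In particular, only finitely many models have $\kappa(M)$ below any given bound.

### B. Stationarity and compatibility

**Proposition 1.** *In an IMP, the vector of component and switch states is an irreducible aperiodic Markov chain. Hence the IMP has a unique stationary version $P$, which is mixing. With stationary probabilities on the right,*
$$P(u)=\prod_jP_j(u[j]). \tag{3}$$

*Proof.* Choose $r$ so that each component can pass between any two of its states in exactly $t$ steps, for every $t\ge r$. For all large $n$, any two switch states are joined by a path of length $n$ that selects every subalphabet at least $r$ times. Thus any two state vectors are joined in $n$ steps. One step preserves the product of the stationary distributions, which gives (3). ∎

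Every state vector has positive stationary probability, so almost sure statements about $P$ hold under all initial conditions. We therefore take the sample $z^n=z_1\cdots z_n$ from the two-sided stationary process, and denote its past by $x=(\ldots,z_{-1},z_0)$. A string is *possible* if it has positive probability.

A model $M$ *fits* $P$ if it has a parameter $\theta$ with
$$P(a|x)=q_\theta(a|x)\quad\text{for all $a$ and almost all $x$}. \tag{4}$$
A partition is *compatible* with $P$ if some model based on it fits. Condition (4) says that, given $x$, the process continues as an interleaving of independent Markov processes $P_j$ with transition probabilities $\theta_j$. These processes are the streams of $P$, so they are determined by the partition. Their minimal orders form its *order vector*. Lowering $k_j$ to the order of $P_j$ preserves the fit.

Each $P_j$ is irreducible, because every context of positive probability recurs on almost every path. The switch is aperiodic, being a letter-by-letter image of a mixing process. A component, however, may be periodic. We call a compatible partition *proper* if its components are aperiodic. By Proposition 1, the proper partitions are exactly those that represent $P$ by ergodic processes, and (3) holds for each of them.

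## III. Uniqueness of the Canonical Representation

### A. Alphabet domination

Let $A\ne B$ be subalphabets of a compatible partition. Following [1], $A$ *dominates* $B$ if the possible strings that avoid $A$ contain a bounded number of symbols of $B$. A subalphabet is *dominant* if it dominates another one or is the only subalphabet.

We call $P$ *domination-free* if, in every proper partition, no subalphabet whose component has memory is dominant. This asks slightly less than [1], where dominant memoryless subalphabets are excluded as well.

### B. Memoryless components

Two memoryless subalphabets of a proper partition can be *merged* if replacing them by their union gives a compatible partition in which the union is memoryless. The new partition is again proper. A proper partition that admits no merger is *canonical*. Repeated merging leads from any proper partition to a canonical one.

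**Theorem 1** (cf. [1, Theorem 3])**.** *A domination-free IMP has exactly one canonical partition, denoted $\Pi^*$.*

The proof is in Appendix A.

## IV. Consistency of the Deinterleaving Scheme

Let $\hat H_k(y)$ be the negative logarithm of the ML probability of a string $y$ under a Markov model of order $k$ with a fixed initial state. This state is any $k$-tuple chosen in advance for the given alphabet and order, and need not be related to the source. Put
$$\hat H_M=\sum_j\hat H_{k_j}(z^n[j]),\qquad C_M=\hat H_M+\beta\,\kappa(M)\log(n+1). \tag{5}$$
The scheme of [1] returns a model $\hat M=(\hat\Pi,\hat{\mathbf k})$ that minimizes $C_M$ over all models. Ties are resolved in favor of fewer subalphabets.

**Theorem 2.** *Let $P$ be an IMP and let $\beta>1$. Almost surely, the following hold for all sufficiently large $n$.*

1. *$\hat\Pi$ is compatible with $P$, and $\hat{\mathbf k}$ is its order vector.*
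2. *Unless one of its components is periodic, $\hat\Pi$ is canonical, and hence equals $\Pi^*$ if $P$ is domination-free.*

The proof is in Appendix B.

**Remarks.**

- In [1], all Markov processes under discussion are assumed ergodic. If this assumption is taken to cover the components of every compatible partition, the periodic exception is empty and Theorem 2 is [1, Theorem 4]. If it covers only the generating processes, the exception cannot be removed, as Section V shows.
- The exception is empty in the two main special cases. A component is aperiodic as soon as one of its symbols can be repeated indefinitely. So every compatible partition is proper if the generating transition probabilities are all positive. The same holds for a memoryless switch on two or more subalphabets. In that case the subalphabets with memory belong to every compatible partition by Lemma 1, and every other symbol can be repeated indefinitely.
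- We make no claim for $\beta\le1$, a range that includes the value $\frac12$ used in the experiments of [1].

## V. An Example with a Periodic Component

**Example 1.** Let $X=\{a_1,a_2,a_3\}$ and $Y=\{b_1,b_2,b_3\}$. Let $D$ and $E$ be binary alphabets carrying components of order one with positive transition probabilities. The partition $\Pi_0$ consists of $D$, $E$ and the six singletons of $X\cup Y$. Its switch has order one and moves as follows:

- from $D$ or $E$ to each of $a_1,a_2,a_3,D,E$ with probability $1/5$;
- from $a_i$ to $b_i$ with probability $1/2$, and to each other $b_j$ with probability $1/4$;
- from $b_j$ to each of $D,E$ with probability $1/2$.

All these processes are ergodic. The $a_i$ are distinguished from each other and from the $b_j$ by their successors, and the $b_j$ from each other by their predecessors. By Lemma 2, $\Pi_0$ is canonical.

The resulting IMP is domination-free. By Lemma 1, every compatible partition contains $D$ and $E$. Let $A$ be any of its subalphabets, and let $u$ be a long possible string ending in $D$.

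- Suppose $X\subseteq A$ and $b_j\notin A$. Then (1) makes $P(b_j|ua_i)$ independent of $i$, which is false.
- Suppose $Y\subseteq A$ and $a_i\notin A$. If $A$ meets $X$, the law of the next symbol, given that it lies in $A$, differs after $u$ and after $ua_i$. If $A$ misses $X$, that law differs after $ua_1$ and after $ua_2$. In both cases the context of $A$ is the same, contradicting (1).

Thus $A$ either equals $X\cup Y$ or misses a symbol of $X$ and a symbol of $Y$. For $d\in D$ and $e\in E$, each of the strings $d$, $e$, $a_ib_jd$, $a_ib_je$ can be repeated indefinitely. Every symbol outside $A$ occurs in one of them that avoids $A$. Hence no compatible partition, proper or not, has a dominant subalphabet, and $\Pi^*=\Pi_0$.

The partition $\Pi_1=\{X\cup Y,D,E\}$ is also compatible. Its switch has order two and selects $X\cup Y$ in runs of length two. Its component on $X\cup Y$ has order one and period two: it moves from $X$ to $Y$ as above and returns to a uniformly chosen symbol of $X$. The parameter counts are $56+2+2=60$ for $\Pi_0$ and $18+30+2+2=52$ for $\Pi_1$. By (7) below, with $\Delta=8$ and $\delta=3$, the cost of $\Pi_1$ is eventually the smaller.

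So for every $\beta>1$, almost surely $\hat\Pi\ne\Pi^*$ for all large $n$. By Theorem 2, $\hat\Pi$ then has a periodic component. Periodic components must therefore be admitted in the first assertion of the theorem and excepted in the second.

## Appendix A. Uniqueness of the Canonical Representation: Derivations

**Lemma 1.** *Let $\Pi$ be proper, and let $A\in\Pi$ have memory and not be dominant. Then $A$ belongs to every compatible partition $\Pi'$.*

*Proof.* Let $\theta$ and $\theta'$ be parameters satisfying (4) for $\Pi$ and $\Pi'$, and let $r$ exceed all their orders. The *pieces* of $A$ are the nonempty sets $A\cap A'$ with $A'\in\Pi'$. A *history* is a possible string of $P_A$ containing each letter of $A$ at least $r$ times. Every state of $P_A$ is a suffix of some history.

*Claim.* For $a\in A\cap A'$, the probability $\theta_A(a|y)$ depends on the history $y$ only through $y[A\cap A']$. It is constant if $A'\not\subseteq A$.

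To see this, choose a symbol $b\notin A$, in $A'$ if possible, and let $B\in\Pi$ contain it. There are possible switch strings $V$ with no $A$ and arbitrarily many $B$'s. Prolonging $V$ up to the next selection of $A$, we may assume that $VA$ is possible. Take enough $B$'s, and fill $V$ with possible component strings so that $b$ occurs at least $r$ times. This gives a string $v$ that avoids $A$ and has $\theta_{\rm w}(A|v)>0$.

Given a history $y$, extend $V$ to the left to a possible switch string with exactly $|y|$ occurrences of $A$. Fill these with $y$, and fill the other new positions by extending the other streams of $v$ to the left. By (3), we obtain a possible string $uv$ with $u[A]=y$. The two representations give
$$\theta_{\rm w}(A|v)\,\theta_A(a|y)=P(a|uv)=\theta'_{\rm w}(A'|v)\,\theta'_{A'}(a|uv).$$
If $A'\not\subseteq A$, then $b\in A'$ and the last factor is determined by $v$. Otherwise it is determined by $y[A']$. Since $v$ does not depend on $y$, the claim follows.

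If $A$ is a single piece, then $A\subseteq A'$. Since $P_A$ has memory, the claim forces $A'=A$.

Suppose there are several pieces, and fix one of them, $F$. Deleting the letters of $F$ from a possible continuation of a history leaves a possible continuation, because by the claim the other letters keep their probabilities. In particular, $P_A$ has a state $\sigma$ with no letter of $F$. By irreducibility, every history $y$ has a possible continuation ending in $\sigma$, and after deletion this continuation avoids $F$. The claim now gives $\theta_A(a|y)=\theta_A(a|\sigma)$ for all $a\in F$. As $F$ was arbitrary, $P_A$ is memoryless, a contradiction. ∎

Call two symbols $a,b$ *equivalent* if
$$\frac{P(uav)}{P(a)}=\frac{P(ubv)}{P(b)}\quad\text{for all strings }u,v. \tag{6}$$
This is an equivalence relation, and it depends only on $P$.

**Lemma 2.** *In a proper partition, the symbols of a memoryless subalphabet are equivalent. Two memoryless subalphabets can be merged if and only if all their symbols are equivalent. A merger does not increase the order of the switch.*

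*Proof.* The first assertion is immediate from (3). Applied to the merged partition, it gives the "only if" part.

Conversely, let $B,B'$ be memoryless, with all symbols of $G=B\cup B'$ equivalent. Fix $b\in B$, and let $\bar u$ be $u$ with every symbol of $G$ replaced by $b$. By (6),
$$P(u)=P(\bar u)\prod_{t:\,u_t\in G}\frac{P(u_t)}{P(b)}.$$
Thus $P(a|u)$ equals $P(a|\bar u)$ for $a\notin G$, and equals $P(b|\bar u)P(a)/P(b)$ for $a\in G$. Let $u$ be possible and long enough to determine all contexts. Applying (1) to $\bar u$, and using $\theta_B(b)=P(b)/P(B)$, we get
$$P(a|u)=\begin{cases}\theta_{\rm w}(A|\bar u)\cdot\theta_A(a|u),& a\in A,\ A\ne B,B',\\[4pt] \theta_{\rm w}(B|\bar u)\dfrac{P(G)}{P(B)}\cdot\dfrac{P(a)}{P(G)},& a\in G.\end{cases}$$
The switch context of $\bar u$ is a function of the last $k_{\rm w}$ letters of the merged switch stream of $u$. So this is rule (1) for the merged partition, with $G$ memoryless and switch order at most $k_{\rm w}$. ∎

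*Proof of Theorem 1.* By Lemma 1, every subalphabet with memory in one proper partition belongs to all of them, with the same component. By Lemma 2, the other subalphabets of a canonical partition are the equivalence classes of the remaining symbols. This determines the partition. ∎

## Appendix B. Consistency of the Scheme: Derivations

Let $L_n=-\log P(z^n|x)$. If $M$ fits $P$, then (1) gives $L_n=\sum_jL_n^j$, where $L_n^j$ collects the factors $\theta_j$.

**Lemma 3.** *The following hold almost surely.*

*(a) There is a finite random $c$ such that $\hat H_M\ge L_n-\kappa(M)\log(2n+2)-c$ for all $M$ and $n$.*

*(b) If $M$ does not fit $P$, then $(\hat H_M-L_n)/n$ has a positive limit.*

*(c) If $M$ fits $P$, then for each stream $j$,*
$$-O(\log\log n)\le\hat H_{k_j}(z^n[j])-L_n^j\le k_j\log n+O(1).$$

*Proof.* (a) Let $Q_M$ be the average over $\theta$ of the law generated by (1) from the scheme's initial states, with the distributions $\theta_j(\cdot|s)$ independent and uniform on their simplices. Consider one context with letter counts $N_1,\ldots,N_\alpha$ of sum $N\le n$, and let $T=N!/\prod_\ell N_\ell!$. Its likelihood $\prod_\ell p_\ell^{N_\ell}$ is at most $1/T$, while its average over the simplex is
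$$\frac1T\binom{N+\alpha-1}{\alpha-1}^{-1}\ge\frac1T\,(n+1)^{-(\alpha-1)}.$$
Multiplying over contexts gives $2^{-\hat H_M}\le(n+1)^{\kappa(M)}Q_M(z^n)$.

The measure $Q=\sum_M2^{-\kappa(M)}Q_M$ is finite. Given $x$, the ratio $Q(z^n)/P(z^n|x)$ is a nonnegative supermartingale, so it is bounded by some $2^c$. Therefore $2^{-\hat H_M}\le(2n+2)^{\kappa(M)}\,2^{c-L_n}$.

(b) Let $\pi_j(s,\ell)$ be the probability that stream $j$ has context $s$ after $x$ and emits the letter $\ell$ at time 1. Define a parameter of $M$ by $\theta_j(\ell|s)=\pi_j(s,\ell)/\sum_{\ell'}\pi_j(s,\ell')$, choosing it arbitrarily where the denominator vanishes. By the ergodic theorem, the corresponding counts in $z^n$, divided by $n$, tend to $\pi_j(s,\ell)$. The choice of initial state changes each count by at most $k_j$. Empirical entropy is continuous and homogeneous in the counts, so
$$\frac{\hat H_M}{n}\to-\sum_{j,s,\ell}\pi_j(s,\ell)\log\theta_j(\ell|s)=\mathbb E[-\log q_\theta(z_1|x)].$$
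Likewise $L_n/n\to\mathbb E[-\log P(z_1|x)]$. The difference of the limits is the expected Kullback–Leibler divergence $\mathbb E\,D\bigl(P(\cdot|x)\,\|\,q_\theta(\cdot|x)\bigr)$. It is positive unless (4) holds.

(c) For the upper bound, evaluate the likelihood at the mixture of $\theta_j$ and the uniform distribution with weights $1-1/n$ and $1/n$, where $n\ge2$. Each of the first $k_j$ letters gets probability at least $1/(\alpha_jn)$. The later letters are read in their true contexts, and together they keep at least a fraction $(1-1/n)^n\ge1/4$ of their true probability.

For the lower bound, discard the factors of the first $k_j$ letters. This cannot increase $\hat H_{k_j}$, and it changes $L_n^j$ by $O(1)$. Let $N_{s\ell}$ count the remaining occurrences of $\ell$ in context $s$, and put $N_s=\sum_\ell N_{s\ell}$. By $\ln t\le t-1$,
$$L_n^j-\hat H_{k_j}\le\sum_{s,\ell}N_{s\ell}\log\frac{N_{s\ell}}{N_s\theta_j(\ell|s)}+O(1)\le\log e\sum_{s,\ell}\frac{\bigl(N_{s\ell}-N_s\theta_j(\ell|s)\bigr)^2}{N_s\theta_j(\ell|s)}+O(1),$$
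where the sums run over pairs with $N_s\theta_j(\ell|s)>0$. By the strong Markov property, the letters that follow successive visits to $s$ are independent with law $\theta_j(\cdot|s)$. By the law of the iterated logarithm, each term of the last sum is $O(\log\log n)$. ∎

*Proof of Theorem 2.* By (c), the generating model has cost at most $L_n+O(\log n)$. By (a), every model satisfies
$$C_M\ge L_n+\kappa(M)\bigl[(\beta-1)\log(n+1)-1\bigr]-c.$$
Since $\beta>1$, $\kappa(\hat M)$ stays bounded, so $\hat M$ ranges over a finite set. It therefore suffices to show that each fixed model $M$ violating the conclusion is eventually rejected. If $M$ does not fit, this follows from (b).

Now let $M$ and $M'$ both fit. Put $\Delta=\kappa(M)-\kappa(M')$, and let $\delta$ be the sum of the orders, in $M'$, of the streams whose alphabet or order differs from those in $M$. Sum (c) over the streams of each model. The terms of the common streams cancel, and we obtain
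$$C_M-C_{M'}\ge(\beta\Delta-\delta-o(1))\log n. \tag{7}$$
Thus $M$ is eventually rejected if $\Delta\ge\max(\delta,1)$.

Suppose some $k_j$ exceeds the order $k$ of $P_j$. Let $M'$ be $M$ with $k_j$ lowered to $k$. Since $\alpha_j\ge2$, we have $\Delta\ge2^k>k=\delta$. This proves the first assertion.

Finally, suppose $M$ consists of a proper partition that admits a merger, together with its order vector. Let it have $m+1$ subalphabets and switch order $k$. By Lemma 2, the merged model $M'$ with switch order $k$ fits. (If $m=1$, then $P$ is memoryless and $k=0$, so $M'$ is a legitimate model.) By (2),
$$\Delta=m(m+1)^k-(m-1)m^k-1\ \ge\ (m+1)^k-1\ \ge\ k=\delta.$$
If $k\ge1$, then $M$ is eventually rejected by (7).

If $k=0$, then $\Delta=0$. In both models, the ML switch and component factors of a merged symbol multiply to its relative frequency in $z^n$, and all other factors agree. Hence $C_M=C_{M'}$, and the tie-breaking rule rejects $M$.

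So for all large $n$, a proper $\hat\Pi$ is canonical. If $P$ is domination-free, it equals $\Pi^*$ by Theorem 1. ∎
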